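\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On Freiman's theorem in nilpotent groups of unbounded step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher, Katz and Peng showed that the logarithm of a $K$-approximate group in a simply connected nilpotent Lie group is nearly a Lie ring, with constants depending on the step. We remove this dependence. The constants can be taken to be $\exp(O(\log^3K))$, and cannot be smaller than $\exp(c\log^2K)$. We also show that such a set lies in $\exp(O(\log^2K))$ cosets of a subgroup of dimension $O(\log K)$.
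\end{abstract}

\maketitle

\section{Introduction}

Freiman's theorem describes the finite subsets of an abelian group which satisfy
$$|A+A|\le K|A|.$$
Tao \cite{Tao} for the Heisenberg group, and Fisher, Katz and Peng \cite{FKP} for every simply connected nilpotent Lie group, reduced the corresponding multiplicative problem to this additive one by taking logarithms. The cost of the reduction grows rapidly with the step of the group. We show that the step can be eliminated from the estimates.

A finite subset $A$ of a group is a \emph{$K$-approximate group} if $1\in A$, $A=A^{-1}$, and $AA$ is covered by at most $K$ left translates of $A$. We assume $K\ge2$ and write $\kappa=\log_2K$. The letters $C,c$ denote positive absolute constants. For subsets of a Lie algebra, $[P,Q]$ is the set of brackets $[p,q]$ with $p\in P$ and $q\in Q$.

\begin{theorem}\label{main}
Let $A$ be a $K$-approximate group in a simply connected nilpotent Lie group $N$ of step at most $n$. Put
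$$\fL=\log A+\log A,\qquad \omega=\min(n,\kappa),\qquad M=K^{C\omega^2}.$$
\begin{enumerate}
\item\label{add} We have $|\fL|\le M|A|$, and $\fL+\fL$ is covered by $M$ translates of $\fL$.
\item\label{br} The set $[\fL,\fL]$ is covered by $M$ translates of $\fL$.
\item\label{all} Let $B_0=\log A$ and $B_j=[B_0,B_{j-1}]$. For positive integers $k_1,\dots,k_l$,
$$|\log(A^{k_1})+\dots+\log(A^{k_l})+B_j|\le K^{C'\omega^2}|A|,$$
where $C'$ depends only on $j$, $l$ and $\max k_i$.
\item\label{low} Conversely, for all $n$ and $K$ with $\omega$ sufficiently large, there are such $N$ and $A$ with $|\fL|\ge K^{c\omega}|A|$.
\end{enumerate}
\end{theorem}

Thus $\log A+\log A$ is an approximate Lie ring with constant at most $2^{C\kappa^3}$, whatever the ambient group. By part (\ref{low}) no uniform constant can be below $2^{c\kappa^2}$, so in particular none is polynomial in $K$. One can now apply Sanders's form of Freiman's theorem \cite{Sanders} to $\log A$ and obtain bounds which are quasi-polynomial in $K$ and free of $n$.

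The theorem is also new for fixed $n$. The proof in \cite{FKP}, like the related one of Breuillard and Green \cite{BG}, gives $K^{C_n}$. In \cite{FKP} the exponent comes from the length of a word in $a,b$ whose logarithm is $m(\log a+\log b)$, and such a word is necessarily exponentially long. To see this, put $a=1+x$ and $b=1+y$ in the free associative algebra truncated above degree $n$. Words in $a,b$ have integer coefficients, while the monomial $xyxy\cdots$ of degree $q$ has coefficient $m^q/q!$ in $\exp(m(\log a+\log b))$. Hence $m$, which is the exponent sum of $a$ in the word, is divisible by every prime $q\le n$. We use no such word. Instead we count polynomial curves in $N$ whose first few values lie in a small power of $A$, and obtain the exponent $O(n^2)$.

To pass from $n$ to $\kappa$ we prove the following dimension lemma.

\begin{theorem}\label{dim}
Let $A$ be a $K$-approximate group in a simply connected nilpotent Lie group.
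\begin{enumerate}
\item\label{cosets} The set $A$ is covered by $2^{C\kappa^2}$ left cosets of a closed connected subgroup of dimension at most $C\kappa$.
\item\label{union} The set $A$ lies in the union of at most $2^{C\kappa^3}$ closed connected subgroups of dimension at most $C\kappa$, each of which has at most $2^{C\kappa^3}$ left cosets meeting $A$.
\end{enumerate}
\end{theorem}

The best explicit result of this kind that we know is that of Breuillard, Green and Tao \cite{BGTdim}, with $\exp(K^{O(1)})$ cosets and dimension $K^9$. Their general structure theorem \cite{BGT} gives dimension $O(\log K)$, which is optimal as boxes in $\Z^d$ show, but gives no explicit number of cosets. Tointon's quasi-polynomial theorem \cite{Tointon} produces a nilprogression, which we do not, but its rank is $(\log K)^{O(n)}$ and so depends on the step. By Mal'cev's embedding, part (\ref{cosets}) holds in any torsion-free nilpotent group, with Hirsch length in place of dimension.

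Two gaps remain. We expect that $\omega^2$ can be replaced by $\omega$ in Theorem \ref{main}, which would match part (\ref{low}), but we have not proved this. Nor have we decided whether $K^{C}$ cosets suffice in Theorem \ref{dim}(\ref{cosets}). For abelian groups they do, by the weak polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, which is an input to our proof.

Several other ingredients are borrowed. Groups of polynomial curves go back to Lazard \cite{Lazard} and Leibman \cite{Leibman}. The repeated recentring in Lemma \ref{count} is in the spirit of Bukh's work on dilates \cite{Bukh}. Lemma \ref{chain} adapts the entropy fibring inequality of Green, Manners and Tao \cite{GMT} to subnormal chains. The use of commutators to find a large proper subgroup is suggested by \cite{BGTdim}.

\section{Proofs}

Let $\fn$ be the Lie algebra of $N$ and let $\fn=\fn_1\supset\fn_2\supset\cdots$ be its lower central series. The closed connected subgroups of $N$ are the exponentials of the subalgebras of $\fn$, and are simply connected. For a set $S$ and a subgroup $H$, let $[S:H]$ be the number of left cosets of $H$ which meet $S$. Note that $A^k$ is covered by $K^{k-1}$ left translates of $A$.

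\begin{lemma}\label{basic}
Let $H$ be a subgroup of a group $G$, and let $A\subset G$ be a $K$-approximate group.
\begin{enumerate}
\item\label{b1} For finite sets $S\subset G$ and $T\subset H$, we have $|S|\le[S:H]\,|S^{-1}S\cap H|$ and $[S:H]\,|T|\le|ST|$.
\item\label{b2} The set $A^k\cap H$ is covered by $K^{k-1}$ left translates of $A^2\cap H$. In particular $A^2\cap H$ is a $K^3$-approximate group.
\item\label{b3} If $P,Y$ are finite nonempty subsets of an abelian group and $|P+Y|\le L|Y|$, then $P\subset Z+Y-Y$ for some $Z\subset P$ with $|Z|\le L$.
\item\label{b4} The sequences $(y_0,\dots,y_m)$ with $y_0\in A^{k_0}$ and $y_t\in y_{t-1}A^{k_t}$ are covered by $K^{k_0+\dots+k_m}$ boxes of the form $z_0A\times\dots\times z_mA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{b1}), count coset by coset. For (\ref{b2}), any two points of $zA\cap H$ differ by an element of $A^2\cap H$. Part (\ref{b3}) is Ruzsa's covering lemma \cite{TaoVu}. For (\ref{b4}), if $y_{t-1}\in z_{t-1}A$ then $y_t\in z_{t-1}A^{k_t+1}$, so $K^{k_t}$ choices of $z_t$ suffice.
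\end{proof}

Put $d=2n$, $\ff_0=\fn$, and $\ff_i=\fn_{\lceil i/2\rceil}$ for $i\ge1$. Then
$$\ff_0=\ff_1=\ff_2=\fn,\qquad [\ff_i,\ff_j]\subset\ff_{i+j},\qquad \ff_{d+1}=0.$$
Write $F_i=\exp\ff_i$, so that $F_i/F_{i+1}$ is central in $N/F_{i+1}$. Let $\cP^r$ be the set of curves $g:\Z\to N$ of the form
$$\log g(t)=\sum_{i\ge0}t^iv_i,\qquad v_i\in\ff_{i+r}.$$
These polynomials form a nilpotent Lie algebra, so by the Baker--Campbell--Hausdorff formula $\cP^r$ is a group under pointwise multiplication. We write $\cP=\cP^0$.

For $j\ge1$ let $\cQ_j\subset\cP$ be the subgroup on which $v_0=\dots=v_{j-1}=0$, and put $\delta_j(g)=v_j$. The same formula shows that $\delta_j:\cQ_j\to(\fn,+)$ is a homomorphism with kernel $\cQ_{j+1}$. It also shows that for $g,h\in\cQ_1$,
\begin{equation}\label{comm}
ghg^{-1}h^{-1}\in\cQ_2,\qquad \delta_2(ghg^{-1}h^{-1})=[\delta_1g,\delta_1h].
\end{equation}

\begin{lemma}\label{curves}
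\begin{enumerate}
\item\label{c1} If $g\in\cP$ and $g(0)=\dots=g(i-1)=1$, then $g$ takes values in $F_i$.
\item\label{c2} For $x\in F_r$ and $h\in\cP^{r+1}$ there is $g\in\cP^r$ with $g(0)=x$ and $g(t+1)=g(t)h(t)$.
\item\label{c3} For $j\ge1$ put $\Phi_j(g)(t)=g(2t)g(t)^{-2^j}$. Then $\Phi_j$ maps $\cQ_j$ into $\cQ_{j+1}$, and the map $g\mapsto(g(1),\Phi_j(g))$ is injective on $\cQ_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{c1}), the polynomial $\log g$ has degree less than $i$ modulo $\ff_i$, and it has $i$ zeros.

We turn to (\ref{c2}). The Lie algebra of $\cP^{r+1}$ is an ideal in that of $\cP^r$, and contains $\log g(t+1)-\log g(t)$ for each $g\in\cP^r$. Hence $\partial g(t)=g(t)^{-1}g(t+1)$ belongs to $\cP^{r+1}$. Start with the constant curve $g=x$, and suppose that $e=(\partial g)^{-1}h$ takes values in $F_j$, as it does for $j=1$. Then $\log e=\sum t^iw_i$ with $w_i\in\ff_{i+r+1}\cap\ff_j$. Let $q_i$ be the polynomial of degree $i+1$ with $q_i(0)=0$ and $q_i(t+1)-q_i(t)=t^i$, and put $z=\exp(\sum q_i(t)w_i)$. This curve lies in $\cP^r$ and is central modulo $F_{j+1}$, so $\partial(gz)\equiv(\partial g)e=h$ modulo $F_{j+1}$. Replace $g$ by $gz$ and repeat until $j=d+1$.

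In (\ref{c3}), the curve $g(2t)$ lies in $\cQ_j$ and has $j$th coefficient $2^j\delta_j(g)$, so $\delta_j(\Phi_j(g))=0$. Suppose now that $g$ and $gz$ have the same value at $1$ and the same image under $\Phi_j$. Assume that $z$ takes values in $F_i$, and let $p$ be $\log z$ modulo $\ff_{i+1}$. Since $z$ is central modulo $F_{i+1}$, the equation $\Phi_j(gz)=\Phi_j(g)$ gives $p(2t)=2^jp(t)$. Thus $p(t)=t^jv$, and $p(1)=0$ forces $v=0$. So $z$ takes values in $F_{i+1}$, and by induction $z=1$.
\end{proof}

Until the end of Lemma \ref{fixed}, $x\lesssim y$ means $x\le K^{O(n^2)}y$. Define
$$\cC(k)=\{g\in\cP:\ g(0),\dots,g(d)\in A^k\},\qquad
\cD=\{g\in\cP:\ g(0),\dots,g(2d)\in A^2\}.$$
These sets are symmetric, $\cD\subset\cC(2)$, and $\cC(k)\cC(k')\subset\cC(k+k')$. The next lemma says that doubling the range of $t$ loses few curves.

\begin{lemma}\label{count}
If $1\le k\le 30d$, then $|\cC(k)|\lesssim|\cD|$.
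\end{lemma}

\begin{proof}
Put $\Pi=\prod_{i=0}^d|A^2\cap F_i|$. By Lemma \ref{curves}(\ref{c1}), once the values of $g\in\cC(k)$ at $0,\dots,i-1$ are known, $g(i)$ is confined to a translate of $A^{2k}\cap F_i$. The values at $0,\dots,d$ determine $g$. Lemma \ref{basic}(\ref{b2}) therefore gives
$$|\cC(k)|\le K^{2k(d+1)}\,\Pi.$$

For a lower bound let $\cD^r=\cD\cap\cP^r$. By Lemma \ref{curves}(\ref{c2}), the pairs $(x,h)\in(A^2\cap F_r)\times\cD^{r+1}$ give distinct curves $g\in\cP^r$ with $g(0)\in A^2$ and $g(t+1)\in g(t)A^2$ for $0\le t<2d$. By Lemma \ref{basic}(\ref{b4}), a proportion at least $K^{-2(2d+1)}$ of these curves have $(g(0),\dots,g(2d))$ in one box. If $g_0$ and $g$ are among these, then $g_0^{-1}g\in\cD^r$. Hence
$$|\cD^r|\ge K^{-2(2d+1)}\,|A^2\cap F_r|\,|\cD^{r+1}|.$$
Since $|\cD^{d+1}|=1$, we get $|\cD|\ge K^{-2(2d+1)(d+1)}\,\Pi$.
\end{proof}

\begin{lemma}\label{deriv}
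If $j\in\{1,2\}$ and $1\le k\le10d$, then $|\delta_j(\cC(k)\cap\cQ_j)|\lesssim|A|$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(\ref{b1}) and Lemma \ref{count},
$$[\cD:\cQ_j]\,|\cC(k+20)\cap\cQ_j|\le|\cC(k+22)|\lesssim|\cD|\le[\cD:\cQ_j]\,|\cD\cD\cap\cQ_j|.$$
Thus $|\cC(k+20)\cap\cQ_j|\lesssim|\cD\cD\cap\cQ_j|$. A curve $g\in\cD\cD$ has its values at $0,\dots,2d$ in $A^4$, so $\Phi_j(g)\in\cC(20)$. Lemma \ref{curves}(\ref{c3}) now gives
$$|\cD\cD\cap\cQ_j|\le|A^4|\,|\cC(20)\cap\cQ_{j+1}|.$$
On the other hand, since $\cQ_{j+1}$ is the kernel of $\delta_j$,
$$|\delta_j(\cC(k)\cap\cQ_j)|\,|\cC(20)\cap\cQ_{j+1}|\le|\cC(k+20)\cap\cQ_j|.$$
Combine these three estimates and cancel $|\cC(20)\cap\cQ_{j+1}|$.
\end{proof}

\begin{lemma}\label{fixed}
Parts (\ref{add}) and (\ref{br}) of Theorem \ref{main} hold with $M=K^{Cn^2}$.
\end{lemma}

\begin{proof}
Write $\Lambda=\log A$, so that $\Lambda=-\Lambda$ and $\fL=\Lambda-\Lambda$. For $a\in A$, the curve $t\mapsto a^t$ lies in $\cC(d)\cap\cQ_1$, and $\delta_1$ sends it to $\log a$. Hence
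$$\fL+\fL+\Lambda\subset\delta_1(\cC(5d)\cap\cQ_1).$$
Part (\ref{add}) follows from Lemma \ref{deriv} and Lemma \ref{basic}(\ref{b3}).

By (\ref{comm}) we have $[\fL,\fL]\subset\delta_2(\cC(8d)\cap\cQ_2)$. The curves $t\mapsto a^{t^2}$ lie in $\cQ_2$, because $\ff_2=\fn$. Apply Lemma \ref{basic}(\ref{b4}) to them with $k_0=0$ and $k_t=2t-1$. We obtain $A_0\subset A$ with $|A_0|\ge K^{-d^2}|A|$ such that $t\mapsto a_0^{-t^2}a^{t^2}$ lies in $\cC(2)$ for all $a_0,a\in A_0$. Fix $a_0$ and put $Y=\log A_0-\log a_0$. Then $Y\subset\delta_2(\cC(2)\cap\cQ_2)$, so
$$|[\fL,\fL]+Y|\le|\delta_2(\cC(8d+2)\cap\cQ_2)|\lesssim|A|\lesssim|Y|.$$
Since $Y-Y\subset\fL$, Lemma \ref{basic}(\ref{b3}) gives part (\ref{br}).
\end{proof}

We next prepare for Theorem \ref{dim}. Random variables are finitely supported, and $\Ent$ denotes entropy in bits. For variables $U,V$ in an abelian group, the Ruzsa distance is
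$$\rho(U,V)=\Ent(U'-V')-\tfrac12\Ent(U)-\tfrac12\Ent(V),$$
where $U',V'$ are independent copies of $U,V$. It is symmetric, satisfies the triangle inequality, does not increase under homomorphisms, and obeys $|\Ent(U)-\Ent(V)|\le2\rho(U,V)$; see \cite{GMT}. We quote two further results.
\begin{itemize}
\item \cite[Proposition 1.2]{GMT}. For every $U$ there is a finite nonempty set $S$ with $|S-S|\le4\cdot2^{12\rho(U,U)}|S|$ whose uniform variable $U_S$ satisfies $\rho(U_S,U)\le6\rho(U,U)+1$.
\item \cite[Theorem 1.3]{GGMT}. A finite set $S\subset\Z^D$ with $|S+S|\le2^\lambda|S|$ has a subset of size at least $2^{-C\lambda}|S|$ whose affine span has dimension at most $C\lambda$.
\end{itemize}

\begin{lemma}\label{pfr}
If $U$ takes values in a finite-dimensional real vector space, then there is a subspace $W$ with
$$\dim W+\Ent(U\bmod W)\le C\rho(U,U).$$
\end{lemma}

\begin{proof}
Let $f(U)$ be the minimum of the left side over $W$, and put $\lambda=\rho(U,U)+1$. Take $S$ as in the first quoted result. The Pl\"unnecke--Ruzsa inequality gives $|S+S|\le2^{O(\lambda)}|S|$. As $S$ generates a free abelian group, the second result gives $S'\subset S$ with $|S'|\ge2^{-O(\lambda)}|S|$, lying in a translate of a subspace $W$ of dimension $O(\lambda)$. Then $[S:W]\le|S+S'|/|S'|\le2^{O(\lambda)}$, and so
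$$\Ent(U\bmod W)\le\Ent(U_S\bmod W)+2\rho(U_S,U)=O(\lambda).$$
Thus $f(U)\le C(\rho(U,U)+1)$.

We remove the additive constant by taking powers. Let $U_1,U_2$ be independent variables in spaces $V_1,V_2$, and let $W\subset V_1\oplus V_2$ be a subspace. Let $W_1$ be its projection to $V_1$ and let $W_2=W\cap V_2$, so that $\dim W=\dim W_1+\dim W_2$. The class of $(U_1,U_2)$ modulo $W$ determines $U_1\bmod W_1$. Together with $U_1$, it determines $U_2\bmod W_2$. Its entropy is therefore at least $\Ent(U_1\bmod W_1)+\Ent(U_2\bmod W_2)$, whence $f((U_1,U_2))\ge f(U_1)+f(U_2)$. Taking $r$ independent copies of $U$ gives $rf(U)\le C(r\rho(U,U)+1)$. Now let $r\to\infty$.
\end{proof}

Let $X$ be uniform on $A$. For a subgroup $H$, write $h(H)=\Ent(XH)$ for the entropy of the coset containing $X$.

\begin{lemma}\label{chain}
Let $N=H_0\supset H_1\supset\dots\supset H_r$ be closed connected subgroups, with $H_{i+1}$ normal in $H_i$ and $H_i/H_{i+1}$ abelian. Then there are closed connected subgroups $H_i'$ with $H_{i+1}\subset H_i'\subset H_i$ such that
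$$\sum_{i<r}\Big(\dim(H_i'/H_{i+1})+h(H_i')-h(H_i)\Big)\le C_0\kappa,$$
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$, put $Z=XY^{-1}$, and set
$$\Delta(H)=\Ent(Z\mid XH,YH)-\Ent(X\mid XH).$$
Conditioning further on $Y$ shows that $\Delta(H)\ge0$. Also $\Delta(N)\le\log_2(|A^2|/|A|)\le\kappa$.

Fix $i$, and choose a representative $x\in A$ for each coset of $H_i$ meeting $A$. Let $U_x$ be $x^{-1}X$ conditioned on $X\in xH_i$, and let $\bar U_x$ be its image in the vector space $H_i/H_{i+1}$. Below, $x$ and $y$ are the representatives of $XH_i$ and $YH_i$. Given $x$ and $y$, we have $Z=xU_xU_y^{-1}y^{-1}$ with the two middle factors independent, and
$$\Ent(U_xU_y^{-1})\ge\Ent(\bar U_x-\bar U_y)+\Ent(U_xU_y^{-1}\mid\bar U_x,\bar U_y).$$
The last term has average $\Ent(Z\mid XH_{i+1},YH_{i+1})$. Moreover
$$\Ent(X\mid XH_i)=\Ent(X\mid XH_{i+1})+\mathbb{E}_x\Ent(\bar U_x).$$
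Subtracting, we find that
$$\Delta(H_i)-\Delta(H_{i+1})\ge e_i:=\mathbb{E}_{x,y}\,\rho(\bar U_x,\bar U_y).$$
Hence $\sum e_i\le\kappa$.

Choose $x$ with $\mathbb{E}_y\,\rho(\bar U_x,\bar U_y)\le e_i$. Then $\rho(\bar U_x,\bar U_x)\le2e_i$, so Lemma \ref{pfr} gives a subspace $W\subset H_i/H_{i+1}$ with $\dim W+\Ent(\bar U_x\bmod W)\le2Ce_i$. Let $H_i'$ be the preimage of $W$. Then
$$h(H_i')-h(H_i)=\mathbb{E}_y\Ent(\bar U_y\bmod W)\le\Ent(\bar U_x\bmod W)+2e_i.$$
Summing over $i$ finishes the proof.
\end{proof}

We can now prove the dimension lemma.

\begin{proof}[Proof of Theorem \ref{dim}]
By a \emph{character} we mean a nonzero continuous homomorphism to $\R$. Put $D=3C_0+31$ and $H_0=N$. As long as $H_i$ has a character taking at most $K^D$ values on $A^2\cap H_i$, let $H_{i+1}$ be its kernel. The dimension drops at each stage, so the process ends at some subgroup $H$.

We first bound $[A:H]$. Each step satisfies $h(H_{i+1})-h(H_i)\le D\kappa$. In Lemma \ref{chain}, each $H_i'$ is either $H_i$ or $H_{i+1}$. The first case occurs at most $C_0\kappa$ times, and the remaining steps contribute at most $C_0\kappa$ to $h(H)$ in total. So $h(H)=O(\kappa^2)$. Some coset of $H$ contains at least $2^{-h(H)}|A|$ points of $A$. By Lemma \ref{basic}(\ref{b1}),
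$$[A:H]\le|A^3|/|A^2\cap H|\le K^22^{h(H)}=2^{O(\kappa^2)}.$$

We next bound $\dim H$. The set $S=A^2\cap H$ is a $K^3$-approximate group, and every character of $H$ takes more than $K^D$ values on it. Let $H=G_1\supset G_2\supset\cdots$ be the lower central series. Put $V_j=G_j/G_{j+1}$, and let $E_j$ be the image of $S^2\cap G_j$ in $V_j$. We claim that
\begin{equation}\label{robust}
|\ell(E_j)|>K^{D-15}\quad\text{for every nonzero linear functional $\ell$ on $V_j$.}
\end{equation}
This is clear for $j=1$. If it holds for $j-1$, then $E_{j-1}$ spans $V_{j-1}$. The commutator induces a bilinear map $V_1\times V_{j-1}\to V_j$ whose image spans $V_j$. So for some $b\in S^2\cap G_{j-1}$, the map $\chi(g)=\ell(gbg^{-1}b^{-1}G_{j+1})$ is a character of $H$. For $g\in S$ the commutator lies in $S^6\cap G_j$, which is covered by $K^{15}$ translates of $S^2\cap G_j$. Thus $K^D<|\chi(S)|\le K^{15}|\ell(E_j)|$, proving (\ref{robust}).

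Apply Lemma \ref{chain} to $S\subset H$ and the chain $(G_j)$, with $h$ now defined using $S$. The resulting sum is at most $3C_0\kappa$, and its terms are nonnegative. Suppose that $G_j'\ne G_j$ for some $j$. Taking $\ell$ to vanish on $G_j'/G_{j+1}$, we get from (\ref{robust}) and Lemma \ref{basic} that
$$K^{D-15}|S^2\cap G_j'|\le|S^4\cap G_j|\le K^9|S^2\cap G_j|.$$
We also have
$$h(G_j')\ge\log_2\frac{|S|}{|S^2\cap G_j'|},\qquad
h(G_j)\le\log_2[S:G_j]\le\log_2\frac{K^6|S|}{|S^2\cap G_j|}.$$
Together these give $h(G_j')-h(G_j)\ge(D-30)\kappa>3C_0\kappa$, a contradiction. So $G_j'=G_j$ for all $j$, and $m=\dim H=\sum\dim V_j\le3C_0\kappa$. This proves (\ref{cosets}).

For (\ref{union}), let $a\in N$ and put $H^{(i)}=\bigcap_{l=0}^ia^lHa^{-l}$. These are closed connected subgroups, and $H^{(i+1)}=H\cap aH^{(i)}a^{-1}$. By dimension the sequence is constant from $i=m$ on, and $H_a=H^{(m)}$ is the largest subgroup of $H$ normalized by $a$. For $a\in A$ we have
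$$[A:a^lHa^{-l}]=[Aa^l:H]\le K^l[A:H].$$
Multiplying over $0\le l\le m$ gives $[A:H_a]\le2^{O(\kappa^3)}$.

If $b\in aH_a$, then $b$ normalizes $H_a$, so $H_a\subset H_b$. Then $a\in bH_b$, and symmetry gives $H_a=H_b$. The sets $aH_a$ are therefore pairwise equal or disjoint. For $a\in A$, the set $aH_a$ contains $a(A^2\cap H_a)$, and hence at least $2^{-O(\kappa^3)}|A|$ points of $A^3$. So $2^{O(\kappa^3)}$ such sets cover $A$. Finally, $\operatorname{ad}(\log a)=\log\operatorname{Ad}(a)$ preserves $\log H_a$. Thus $\exp(\R\log a+\log H_a)$ is a subgroup of dimension at most $m+1$ containing $H_a$ and $aH_a$.
\end{proof}

It remains to assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (\ref{add}) and (\ref{br}). By Lemma \ref{fixed} it is enough to prove them with $M=2^{O(\kappa^3)}$. Now let $\lesssim$ hide a factor of this size, and write $P\prec Q$ if $P$ is covered by $2^{O(\kappa^3)}$ translates of $Q$.

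Let $L_1,L_2,\dots$ be the subgroups given by Theorem \ref{dim}(\ref{union}). Put
$$\Lambda=\log A,\qquad \Lambda_i=\log(A^2\cap L_i),\qquad \fL_i=\Lambda_i+\Lambda_i.$$
Each $L_i$ has step $O(\kappa)$, so Lemma \ref{fixed} gives
$$|\fL_i|\lesssim|A|,\qquad \fL_i+\fL_i\prec\fL_i,\qquad [\fL_i,\fL_i]\prec\fL_i.$$
Fix $i,j$ and let $Y=\Lambda_i\cap\Lambda_j$. Since $[A:L_i\cap L_j]\le[A:L_i][A:L_j]\lesssim1$, we have $|A|\lesssim|Y|$. Hence $|\fL_i+Y|\lesssim|Y|$, and Lemma \ref{basic}(\ref{b3}) shows that $\fL_i\prec Y-Y\subset\fL_j$. As $\Lambda\subset\bigcup\Lambda_i$, it follows that $\Lambda\prec\fL_1$, and then that $\fL+\fL\prec\fL_1$. Also $|\fL_1+\Lambda|\lesssim|\Lambda|$, so $\fL_1\prec\Lambda-\Lambda=\fL$. This proves (\ref{add}).

The same covering lemma gives $Z\subset\Lambda_i$ and $Z'\subset\Lambda_j$, of size $\lesssim1$, with $\Lambda_i\subset Z+Y-Y$ and $\Lambda_j\subset Z'+Y-Y$. Since $Y-Y$ lies in both $\fL_i$ and $\fL_j$, bilinearity gives
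$$[\Lambda_i,\Lambda_j]\subset[Z,Z']+[\fL_i,\fL_i]+[\fL_j,\fL_j]+[\fL_i,\fL_i]\prec\fL_1.$$
Taking the union over $i$ and $j$, we get $[\Lambda,\Lambda]\prec\fL$. As $[\fL,\fL]$ lies in a sum of four copies of $[\Lambda,\Lambda]$, part (\ref{br}) follows.

For (\ref{all}), let $\prec$ allow $M^{O_j(1)}$ translates. We show by induction that $B_j\prec\fL$. For $y\in\Lambda$, part (\ref{br}) shows that the linear map $\operatorname{ad}y$ preserves the property $P\prec\fL$. For $z\in B_{j-1}$, the Jacobi identity writes $\operatorname{ad}z$ as a signed sum of $2^{j-1}$ products of $j$ such maps, so $[\fL,z]\prec\fL$. By induction $B_{j-1}\subset Z+\fL+\fL$ for some $Z\subset B_{j-1}$ with $|Z|\le M^{O_j(1)}$. Therefore
$$B_j\subset\bigcup_{z\in Z}[\fL,z]+[\fL,\fL]+[\fL,\fL]\prec\fL.$$
With (\ref{add}), this proves (\ref{all}) when every $k_i$ is $1$. In general, apply this case to the $K^k$-approximate group $A^k$, where $k=\max k_i$.

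Finally we prove (\ref{low}). Let $s$ be large, and put $V=\R[u]/(u^s)$, $\Gamma=\Z[u]/(u^s)$ and $\tau=1+u$. Let $N=V\rtimes\R$, with product
$$(p,x)(p',x')=(p+\tau^xp',\,x+x').$$
This group has step $s$. We have $\log(p,0)=(p,0)$ and $\log(p,1)=(Tp,1)$, where
$$T=\frac{\log(1+u)}{u}=\sum_{i=0}^{s-1}\frac{(-u)^i}{i+1}.$$
Give $V$ the norm $\|\sum p_iu^i\|=\max2^{-i}|p_i|$, and let $P_R$ be the set of points of $\Gamma$ of norm at most $R$. Multiplication by $u$ has norm $1/2$, so $\tau^{\pm1}$ preserve $\Gamma$ and have norm at most $2$.

Take $R=s!$, and let $A$ consist of $P_R\times\{0,1\}$ and its inverse. Then $|A|=3|P_R|$, and
$$A^2\subset P_{6R}\times\{-2,\dots,2\}\subset\bigcup_{|x|\le2}(0,x)\,(P_{24R}\times\{0\}).$$
Since $24^s$ translates of $P_R$ cover $P_{24R}$, the set $A$ is a $2^{7s}$-approximate group.

Let $I$ be the order of $(T\Gamma+\Gamma)/\Gamma$. We have $RT\in\Gamma$, and $P_R$ meets every class modulo $R\Gamma$. So $TP_R$ meets $I$ cosets of $\Gamma$, and
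$$|\fL|\ge|TP_R+P_R|\ge I|P_R|.$$
Let $q$ be a prime with $\sqrt s<q\le s/2$. The coefficients of $qT$ have denominators prime to $q$, and modulo $q$ the element $qT$ is $u^{q-1}$ times a unit. The homomorphism $p\mapsto qTp\bmod q$ on $\Gamma$ therefore has an image of order $q^{s-q+1}$, and it vanishes whenever $Tp\in\Gamma$. Hence $q^{s-q+1}$ divides $I$. By Chebyshev's estimate the product of these primes is at least $2^{cs}$. After adjusting $c$, we obtain $|\fL|\ge2^{cs^2}|A|$.

Given $n$ and $K$, take $s=\min(n,\lfloor\kappa/7\rfloor)$ and $r=\lfloor\kappa/(7s)\rfloor$. The $r$th Cartesian power of $A$ is a $K$-approximate group in a Lie group of step $s\le n$. For this set the ratio $|\fL|/|A|$ is at least $2^{cs^2r}\ge K^{cs/14}$. Since $s\ge\omega/8$ when $\omega$ is large, the proof is complete.
\end{proof}

\end{document}
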